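\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\D}{\nabla}
\newcommand{\bD}{\overline{\nabla}}
\newcommand{\bL}{\overline{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\rH}{\mathrm H}
\newcommand{\rK}{\mathrm K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\vare}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title[Convergence of regularized solutions to Jang equation]{On convergence of regularized solutions to Jang equation and the structure of blowup regions}
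\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Schoen--Yau regularized solutions $f_s$ of Jang equation on asymptotically flat initial data sets of dimension $3\le n\le 7$. First, we prove that $sf_s$ and the Gauss maps of the graphs converge uniformly as $s\to0$, without passing to a subsequence, at the rates $s^{2/3}$ and $s^{1/3}$. Second, we remove the finiteness hypothesis from Zhao's structure theorem: the manifold splits canonically into maximal domains and a lamination by stable constant expansion surfaces. The partition is finite for analytic data and for generic data. Lastly, we show that these results are sharp. Both rates are attained, every compact subset of $\R$ occurs as a space of leaves, the blowup regions themselves can depend on the subsequence, and uniform convergence of the Gauss maps fails in every dimension $n\ge8$.
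\end{abstract}

\maketitle

\section{Introduction}

\subsection{Initial data sets and constant expansion surfaces}
Let $(M,g,k)$ be an \emph{initial data set}, that is, a smooth, complete, connected Riemannian manifold of dimension $n\ge3$ without boundary, together with a smooth symmetric $2$-tensor $k$. We always assume that it is \emph{asymptotically flat}. This means that outside a compact set $M$ consists of finitely many ends, at least one, each with exterior Euclidean coordinates in which
\[
g_{ij}-\delta_{ij}=O^2(r^{-q}),\qquad k_{ij}=O^2(r^{-1-q}),\qquad \tr_gk=O(r^{-3}).
\]
Here $r$ is the coordinate radius, $q\ge1$ and $q>\frac{n-2}2$. The superscript indicates that two derivatives decay correspondingly. For $n=3$ this includes the data sets of \cite{Z}. The \emph{dominant energy condition} is the inequality $\mu\ge|J|$, where $2\mu=R_g-|k|^2+(\tr_gk)^2$ and $J=\Div(k-(\tr_gk)g)$. We do not assume it.

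The \emph{expansion} of a hypersurface $\Si$ with unit normal $\nu$ is $\theta_\Si=\rH_\Si-\tr_\Si k$, where $\rH_\Si=\Div_\Si\nu$. A \emph{constant expansion surface} (CES) is a smooth, closed, connected, embedded hypersurface, with a chosen unit normal, on which $\theta_\Si$ is constant. Those with $\theta_\Si=0$ are the apparent horizons.

\subsection{Jang equation and its regularization}
Extend $k$ trivially to $(M\times\R,g+dt^2)$. With respect to the downward normal, the graph of a function $f$ has expansion
\[
\theta[f]=\rH(f)-\rK(f),\qquad \rH(f)=\Div\eta,\quad \rK(f)=\tr_gk-k(\eta,\eta),
\]
where $\eta=\D f/\sqrt{1+|\D f|^2}$. Jang equation \cite{J} is $\theta[f]=0$. To prove the positive energy theorem, Schoen and Yau \cite{SY} solved
\begin{equation}\label{eq:reg}
\theta[f_s]=sf_s,\qquad f_s\to0\ \text{at infinity},
\end{equation}
for $s>0$. Along suitable sequences $s_j\to0$, the functions $f_{s_j}$ converge on an open set $\Om_0$ and tend to $\pm\infty$ on \emph{blowup regions} $\Om_\pm$, which are bounded by apparent horizons. Eichmair \cite{E1,E2} extended this to $n\le7$. For uses of the regularization in all dimensions see \cite{BW,HKLZ}. Blowup rates outside a strictly stable horizon were studied by Metzger \cite{Me} and Yu \cite{Y}. Eichmair and Metzger \cite{EM} observed that the horizontal parts of the normals of such graphs are equicontinuous, and they selected a canonical exterior solution in certain cases by a Perron method. The variational analogue of the limit $s\to0$ is that of capillary surfaces under vanishing gravity, see \cite{T}.

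The closest work to ours is that of Zhao \cite{Z}, who studied the inside of the blowup regions for $n=3$. A subsequential limit $u$ of $u_s=sf_s$ is called there a \emph{capillary blowdown limit}. A \emph{maximal domain} is a connected open set $U$ carrying a solution of $\theta[f]=\mathrm{const}$ with $|f|\to\infty$ at $\pa U$. Zhao's structure theorem \cite[Theorem 5.4]{Z} assumes that each compact set contains only finitely many marginally stable CES. It partitions the closure of a blowup region into finitely many maximal domains and finitely many foliations by CES. The pieces arise as limits of translates of $f_{s_j}$ along a diagonal subsequence. That paper leaves open what happens without the hypothesis, whether $u$ and the partition depend on the subsequence, and whether blowup can occur with $u\equiv0$. We answer these questions for $3\le n\le7$. Our method is to differentiate \eqref{eq:reg} in $s$ and to find bounds for the derivatives that are integrable at $s=0$.

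In Section 2, we collect the known a priori estimates and the local foliation by CES near a stable one.

In Section 3, we divide the graph of $f_s$ into almost vertical tubes and a bounded number of blocks of bounded size. The linearized equation is not self-adjoint. The key observation is that along a tube it nevertheless reduces to a one-dimensional equation in divergence form, up to an error whose integral we control.

In Section 4, we prove convergence of the whole family (Theorem \ref{thm:conv}). If $\nu_s$ is the downward unit normal of the graph of $f_s$, then there are Lipschitz limits $u$ and $\nu_0$ with
\[
\sup_M|sf_s-u|\le Cs^{2/3},\qquad \sup_M|\nu_s-\nu_0|\le Cs^{1/3}.
\]

In Section 5, we prove the main result, a structure theorem with no additional hypothesis and no subsequence (Theorem \ref{thm:structure}). The set where $\nu_0$ is horizontal is a lamination by stable CES, contained in finitely many smooth foliations. Its complementary components are maximal domains, and all but finitely many of them are annular. The translated graphs converge around every point. In particular, the exterior solution of Schoen and Yau does not depend on the sequence. The partition is finite under Zhao's hypothesis, for real analytic data, and for generic data.

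In Section 6, we construct examples with $u\equiv0$ that satisfy the dominant energy condition. They show that both exponents above are optimal, that the leaves can form a Cantor set, and that the sets $\Om_\pm,\Om_0$, unlike the partition, can depend on the sequence. Finally, for each $n\ge8$ we give data for which no sequence $\nu_{s_j}$ converges uniformly. We do not determine whether the rate $s^{2/3}$ for $sf_s$ persists in those dimensions.

\section{Preliminaries}

\subsection{Notations}
Unless stated otherwise, $3\le n\le7$ and $0<s\le1$. Positive constants $c,C$ depend on $(M,g,k)$ but never on $s$, and $a\asymp b$ means $cb\le a\le Cb$. Let $e$ be the vertical unit vector of $M\times\R$, and let $G_s$ be the graph of $f_s$. Put
\[
\beta_s=(1+|\D f_s|^2)^{-1/2},\qquad \eta_s=\beta_s\D f_s,\qquad \nu_s=\eta_s-\beta_se.
\]
We omit the index $s$ when it is fixed. We identify $G$ with $M$ by projection. Then the height is $t=f$, the induced metric is $\bar g=g+df\otimes df$, and $d\mathrm{vol}_{\bar g}=\beta^{-1}d\mathrm{vol}_g$. The connection of $\bar g$ is $\bD$. The second fundamental form $h$ of $G$ satisfies
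\begin{equation}\label{eq:vertical}
h(\bD t,\cdot)=-d\beta,\qquad\text{where }\bD t=e+\beta\nu.
\end{equation}

\subsection{Linearization of the expansion}
The variation of $\theta_\Si$ in the direction $\psi\nu$ is
\[
\cL_\Si\psi=-\Delta_\Si\psi-2k(\nu,\D^\Si\psi)-\big(|h|^2+\mathrm{Ric}(\nu,\nu)+\D_\nu\tr k-(\D_\nu k)(\nu,\nu)\big)\psi .
\]
If $\Si$ is closed and connected, then $\cL_\Si$ and its adjoint have the same real, simple principal eigenvalue $\lambda_1(\Si)$, with positive eigenfunctions \cite[Section 4]{AMS}. These two eigenfunctions are not orthogonal, so $\lambda_1$ is algebraically simple. Hence $\lambda_1$ and the normalized eigenfunctions depend smoothly on $\Si$. A CES is \emph{stable} if $\lambda_1\ge0$, and \emph{marginally stable} if $\lambda_1=0$.

The graph $G$ has expansion $st$, and vertical translations preserve the expansion. Therefore
\begin{equation}\label{eq:jacobi}
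\cL_G\beta=s(1-\beta^2).
\end{equation}
The linearization of $\theta[\,\cdot\,]$ at $f_s$ is $L=\beta\bL$, where
\[
\bL\phi=\Delta_G\phi+2\langle\bD\log\beta,\bD\phi\rangle+2k(\nu,\bD\phi).
\]
By the product rule,
\begin{equation}\label{eq:conj}
L\phi=\phi\,\cL_G\beta-\cL_G(\beta\phi).
\end{equation}

\subsection{Properties of regularized solutions}
\begin{prop}[{\cite{SY}, \cite{E1}, \cite[Section 2]{E2}}]\label{prop:known}
\leavevmode
\begin{enumerate}
\item For every $n\ge3$, equation \eqref{eq:reg} has a unique smooth solution. It satisfies $|sf_s|\le C$ on $M$, and $|f_s|+|\D f_s|+|\D^2f_s|\le Cr^{-2/3}$ outside a fixed compact set.
\item Let $n\le7$ and let $M'\subset M$ be compact. There is $\rho>0$ such that, for every $s$ and every $X\in G_s\cap(M'\times\R)$, the set $G_s\cap B_{\rho/2}(X)$ lies in a single piece of $G_s$ that is a graph, in normal coordinates, over the $\rho$-ball of $T_XG_s$. All derivatives of the defining function are bounded independently of $s$ and $X$.
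\end{enumerate}
\end{prop}

The decay of $f_s$ comes from the radial barriers of \cite[Section 2]{E2} with exponent $8/3$. Their construction uses only the decay of $g$, $k$ and $\tr_gk$. The decay of the derivatives follows from the interior gradient and Schauder estimates on unit balls. Part (2) is the compactness and regularity theory of almost minimizing boundaries \cite[Appendix A and Remark 4.1]{E1}, applied to vertical translates of $G_s$ and followed by Schauder estimates for $\theta=st$. It includes $n=7$ because a singular minimizing cone in $\R^8$ cannot satisfy $\langle\nu,e\rangle\le0$. Indeed, integrating the Jacobi equation over the smooth link would give $\langle\nu,e\rangle\equiv0$, and the singularity would not be isolated.

In the coordinates of an end, $L=a^{ij}\pa_i\pa_j+b^i\pa_i$ with $a^{ij}-\delta^{ij}=O(r^{-1})$ and $b^i=O(r^{-4/3})$. We fix a large $r_0$ such that
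\begin{equation}\label{eq:ends}
|f|\le1,\quad\beta\ge\tfrac12,\quad Lr^{-1/2}\le0,\quad Lr^{4/3}\ge r^{-2/3}\qquad\text{on }\{r\ge r_0\},
\end{equation}
and we put $M_0=M\setminus\{r>4r_0\}$.

At a minimum point of $\beta$, \eqref{eq:jacobi} gives $s(1-\beta^2)\le C\beta$. Thus
\begin{equation}\label{eq:sbeta}
s\le C\beta\qquad\text{on }M.
\end{equation}
The Harnack inequality and Schauder estimates for \eqref{eq:jacobi} now give, over any fixed compact set,
\begin{equation}\label{eq:dbeta}
|\bD^j\beta|\le C_j\,\beta\qquad\text{for all }j.
\end{equation}

The functions $u_s$ are uniformly Lipschitz on $(M,g)$ by \eqref{eq:sbeta}. So are the maps $\nu_s$. Indeed, a $g$-unit vector $X$ lifts to the tangent vector $X^\top+df(X)\bD t$ of $G$, and $|df(X)|\le\beta^{-1}$. By \eqref{eq:vertical}, the derivative of $\nu$ in this direction has length at most $|h|+|\bD\log\beta|\le C$.

We will use the Harnack inequality in the following form. For a set $Q$, let $Q^+$ be its closed $\bar g$-neighborhood of radius $1$.

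\begin{lem}\label{lem:harnack}
Let $Q\subset M\setminus\{r>5r_0\}$ be compact and connected, with $\bar g$-diameter at most $D$. Every smooth function $\phi$ satisfies
\[
\max_Q|\bD\phi|+\osc_Q\phi\le C(D)\Big(\max_{Q^+}\phi-\max_Q\phi+\max_{Q^+}|\bL\phi|\Big).
\]
\end{lem}

\begin{proof}
The metric $\bar g$ has bounded geometry near $Q$, and $\bL$ has bounded coefficients and no term of order zero. Apply the inhomogeneous Harnack inequality to $\psi=\max_{Q^+}\phi-\phi\ge0$ along a chain of boundedly many small balls centered on $Q$. On a neighborhood of $Q$ of fixed radius we get $\psi\le C(\min_Q\psi+\max_{Q^+}|\bL\psi|)$. The interior gradient estimate finishes the proof.
\end{proof}

\subsection{Local foliations}
Fix $\alpha\in(0,1)$. For a small function $\varphi\in C^{2,\alpha}(\Si)$, let $\Si[\varphi]$ be its normal graph over $\Si$, with the induced choice of normal. Let $[\theta(\varphi)]$ be the class of its expansion in $C^{0,\alpha}(\Si)/\R$. The next lemma is a quantitative form of a construction of Galloway \cite{Ga}; see also \cite[Section 4.3]{Z}.

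\begin{lem}\label{lem:fol}
Let $\Si$ be a stable CES. There are $\vare,C>0$, depending on $\Si$, and a smooth foliation of a neighborhood of $\Si$ by CES $\Si_\tau=\Si[\varphi_\tau]$, with $\varphi_0=0$ and $\pa_\tau\varphi_\tau>0$, such that the following hold whenever $\|\varphi\|_{2,\alpha},\|\tilde\varphi\|_{2,\alpha}<\vare$.
\begin{enumerate}
\item If $\Si[\varphi]$ is a CES, then it is one of the $\Si_\tau$.
\item If $\varphi=\tilde\varphi$ at some point, then $\|\varphi-\tilde\varphi\|_{2,\alpha}\le C\big(\|[\theta(\varphi)]\|+\|[\theta(\tilde\varphi)]\|\big)$.
\end{enumerate}
Let $\vt(\tau)$ be the expansion of $\Si_\tau$. If $\vt'(\tau)=0$, then $\Si_\tau$ is marginally stable. If $g$ and $k$ are real analytic, so is $\vt$.
\end{lem}

\begin{proof}
The solutions of $\cL_\Si\psi=\mathrm{const}$ form a line spanned by a positive function. If $\lambda_1>0$, this function is $\cL_\Si^{-1}1$. If $\lambda_1=0$, pairing with the adjoint eigenfunction shows that the constant is zero, and the function is the principal eigenfunction. Consider
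\[
\mathcal F(\varphi)=\Big([\theta(\varphi)],\int_\Si\varphi\Big)\in (C^{0,\alpha}/\R)\times\R .
\]
Its differential at $0$ is injective and Fredholm of index zero. So $\mathcal F$ is a bi-Lipschitz diffeomorphism near $0$. Set $\varphi_\tau=\mathcal F^{-1}(0,\tau)$. Then $\pa_\tau\varphi_\tau>0$ for small $\tau$, and
\[
\|\varphi-\varphi_\tau\|_{2,\alpha}\le C\|[\theta(\varphi)]\|\qquad\text{for }\tau=\textstyle\int_\Si\varphi .
\]
This gives (1). For (2), evaluate this estimate and the one for $\tilde\varphi$ at the common point. Since $\pa_\tau\varphi_\tau\ge c$, this bounds $|\tau-\tilde\tau|$ by the right side of (2), and (2) follows.

If $\vt'(\tau)=0$, the normal speed of the foliation is a positive element of the kernel of $\cL_{\Si_\tau}$, so $\lambda_1(\Si_\tau)=0$. For analytic data, $\Si$ is analytic by elliptic regularity. Then $\mathcal F$ is an analytic map of Banach spaces, and so is its local inverse.
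\end{proof}

\section{Steep parts of the regularized graphs}

\subsection{Slices, tubes and blocks}
A \emph{slice} is a connected component of a level set of $f_s$. We call it \emph{steep} if $\beta<\delta$ at one of its points, where $\delta$ is fixed by the following lemma.

\begin{lem}\label{lem:slices}
There is $\delta>0$, independent of $s$, such that every steep slice $S$ is a closed embedded hypersurface disjoint from $\{r\ge r_0\}$, with $\max_S\beta\le\frac14$ and $\max_S\beta\le C\min_S\beta$. The steep slices of all the $f_s$, with normals $\D f/|\D f|$, form a $C^\infty$-precompact family of closed connected embedded hypersurfaces.
\end{lem}

\begin{proof}
Let $x\in S$ with $\beta(x)<\delta$, and let $D>0$. If $\delta$ is small in terms of $D$, then \eqref{eq:dbeta} and \eqref{eq:ends} show that the $\bar g$-ball $B_{D+1}(x)$ avoids $\{r\ge r_0\}$ and that $\beta\le\frac14$ on it. There $G$ is uniformly transverse to the horizontal hypersurfaces. By Proposition \ref{prop:known}(2), there is $\rho'>0$, independent of $D$, with the following property. In the $g$-ball of radius $\rho'$ about any point of $S\cap B_D(x)$, the level set lies in a single graph, which has uniformly bounded derivatives and intrinsic diameter less than $1$.

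Consider a minimizing geodesic of $S$ of length at most $D$ issuing from $x$. Its points at integer distance from $x$ are $\rho'$-separated in the compact set $M_0$. So its length is at most a constant $D_0$ independent of $D$. Taking $D=D_0+1$, we find $S\subset B_{D_0}(x)$. All assertions follow.
\end{proof}

A \emph{tube} over an interval $I$ is a union of steep slices $S_t\subset\{f=t\}$, $t\in I$, which are carried into each other by the flow of $\pa_t:=\D f/|\D f|^2$. In $M$ these slices move with normal speed $\beta(1-\beta^2)^{-1/2}$. We write $O(\beta)$ for a quantity that is bounded by a multiple of $\beta$, together with each of its derivatives. On a tube,
\[
\bar g=(1-\beta^2)^{-1}dt^2+\gamma_t,\qquad \pa_t\gamma_t=O(\beta),
\]
where $\gamma_t$ is the metric of $S_t$. The normals of $G$ and $S_t$ differ by $O(\beta)$. The restriction of $h$ to $S_t$ is $\sqrt{1-\beta^2}\,h_{S_t}$, and the other components of $h$ are $O(\beta)$ by \eqref{eq:vertical} and \eqref{eq:dbeta}. Consequently
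\begin{equation}\label{eq:split}
\theta_{S_t}=st+O(\beta),\qquad \cL_G=-\pa_t^2+\cL_{S_t}+\mathcal R,
\end{equation}
where $\mathcal R$ is an operator of order two with coefficients $O(\beta)$.

Let $\cO$ be the union of the steep slices of $f$. It is open. Each of its components is a tube over a bounded interval $(t_-,t_+)$, and the limit slices $S_{t_\pm}$ lie in $M_0\setminus\cO$. Let $\cQ$ be the closed $\bar g$-neighborhood of radius $2$ of $M_0\setminus\cO$. We call the components of $\cQ$ \emph{blocks}.

\begin{lem}\label{lem:blocks}
There is $N$, independent of $s$, such that there are at most $N$ blocks, each of $\bar g$-diameter at most $6N$.
\end{lem}

\begin{proof}
We have $\beta\ge\delta$ outside $\cO$, so $\beta\ge c$ on $\cQ$. Hence $\cQ$ has bounded $\bar g$-volume, and a maximal $1$-separated subset of $M_0\setminus\cO$ has at most $N$ points. Every point of $\cQ$ is joined to one of them by a path in $\cQ$ of length at most $3$.
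\end{proof}

\subsection{The linearized operator on a tube}
Consider a tube over $I$. Let $\lambda(t)=\lambda_1(S_t)$, and let $\phi,\phi^*$ be the positive eigenfunctions of $\cL_{S_t}$ and of its adjoint, with $\int_{S_t}\phi=\int_{S_t}\phi\phi^*=1$. By precompactness and smooth dependence, $\phi\asymp\phi^*\asymp1$, these functions have bounded derivatives, and the $t$-derivatives of $\lambda,\phi,\phi^*$ are $O(\beta)$. Define
\[
a(t)=\int_{S_t}\beta\phi^*.
\]
Then
\begin{equation}\label{eq:a}
a\asymp\beta,\qquad |a^{(j)}|\le C_ja,\qquad \int_Ia\,dt\le C.
\end{equation}
The last bound holds because, by the coarea formula, the integral is comparable to the $g$-volume of the tube. Pairing \eqref{eq:jacobi} with $\phi^*$ and using \eqref{eq:split}, we get
\begin{equation}\label{eq:ode}
\Big|-a''+\lambda a-s\int_{S_t}\phi^*\Big|\le Ca^2.
\end{equation}

The following proposition is the main tool of the paper.

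\begin{prop}\label{prop:tube}
On a tube over $I$ there is a smooth function $E$ such that every $C^2$ function $\Phi=\Phi(t)$ satisfies
\begin{equation}\label{eq:tube}
L\Phi=\beta(1-\beta^2)a^{-2}\big[(a^2\Phi')'+E\,a^2\Phi'\big].
\end{equation}
For every interval $I'\subset I$, the function $\omega(t)=\max_{S_t}|E|$ satisfies
\begin{equation}\label{eq:omega}
\int_{I'}\omega\,dt\le C+C\int_{I'}\frac sa\,dt.
\end{equation}
\end{prop}

\begin{proof}
We have $\bD t=(1-\beta^2)\pa_t$, $\Delta_Gt=\beta\rH_G$ and $k(\nu,\bD t)=\beta k(\nu,\nu)$. So \eqref{eq:tube} holds with $E=2\pa_t\log(\beta/a)+O(\beta)$. Put
\[
z=\frac{a\phi}\beta-1,\qquad \epsilon=a+\frac sa .
\]
Since $1+z\asymp1$, we have $|E|\le C(|\bD z|+a)$. Both $z$ and $E$ are bounded.

By \eqref{eq:split} and \eqref{eq:ode}, $|\cL_G(a\phi)|\le C(s+a^2)$. Thus \eqref{eq:jacobi} and \eqref{eq:conj} give $|\bL z|\le C\epsilon$. Moreover $\int_{S_t}z\beta\phi^*=0$, so $z$ has a zero on every slice.

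Let $d(t)$ be the integer part of the distance from $t\in I'$ to $\pa I'$. For $j\le d(t)$, let $Z_j(t)$ and $\epsilon_j(t)$ be the suprema of $|z|$ and $\epsilon$ over the slices $S_{t'}$ with $|t'-t|\le j$. Suppose $d(t)\ge1$. Apply Lemma \ref{lem:harnack} with $Q=S_t$ to whichever of $\pm z$ has maximum $Z_0(t)$ on $S_t$. Since $\osc_{S_t}z\ge Z_0(t)$, we obtain
\[
\max_{S_t}|\bD z|+Z_0(t)\le C\big(Z_1(t)-Z_0(t)+\epsilon(t)\big).
\]
It follows that $\omega\le C(Z_1+\epsilon)$, and that $Z_0\le\kappa Z_1+\epsilon$ with a fixed $\kappa<1$. Taking suprema gives $Z_j\le\kappa Z_{j+1}+\epsilon_j$ for $j<d(t)$. By iteration,
\[
\omega(t)\le C\kappa^{d(t)}+C\sum_{j<d(t)}\kappa^j\epsilon_j(t).
\]
This also holds when $d(t)=0$. Since $|\epsilon'|\le C\epsilon$, we have $\epsilon_j(t)\le C\int_{t-j-1}^{t+j+1}\epsilon$ for $j<d(t)$. Integrating in $t$ yields $\int_{I'}\omega\le C+C\int_{I'}\epsilon$. Now \eqref{eq:omega} follows from \eqref{eq:a}.
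\end{proof}

Let $\cS_0$ be the set of smooth limits of sequences of steep slices along which $\beta\to0$. It is compact by Lemma \ref{lem:slices}. Stability of such limits goes back to Andersson and Metzger \cite{AM} for horizons and to \cite[Proposition 3.8]{Z} for CES. Here it follows directly from \eqref{eq:ode}.

\begin{lem}\label{lem:stable}
Every $\Si\in\cS_0$ is a stable CES.
\end{lem}

\begin{proof}
The expansion is constant by \eqref{eq:split}. Let $t_j$ be the heights of slices converging to $\Si$. By \eqref{eq:dbeta}, for each $T$ these slices eventually lie in tubes over $[t_j-T,t_j+T]$. A subsequence of $a(t_j+\cdot)/a(t_j)$ converges to a positive function $\hat a$ on $\R$, and \eqref{eq:ode} gives $\hat a''\le\lambda_1(\Si)\hat a$. A positive function on $\R$ cannot be strictly concave, so $\lambda_1(\Si)\ge0$.
\end{proof}

\section{Limits of regularized solutions}

\begin{thm}[Convergence]\label{thm:conv}
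Let $(M,g,k)$ be asymptotically flat, with $3\le n\le7$. There are a Lipschitz function $u$, a Lipschitz unit vector field $\nu_0=\eta_0-\beta_0e$ along $M$, and a constant $C$ such that, for all $s\in(0,1]$,
\[
\sup_M|sf_s-u|\le Cs^{2/3},\qquad\sup_M|\nu_s-\nu_0|\le Cs^{1/3}.
\]
\end{thm}

It suffices to treat small $s$. For fixed $s$ the operator $L$ has bounded coefficients. Hence $(s-L)(r+A)>0$ for large $A$, where $r$ is extended smoothly to $M$. So $s-L$ satisfies the maximum principle for bounded functions, on $M$ and on each end.

The difference quotient $(f_{s'}-f_s)/(s'-s)$ solves a linear equation $(L'-s)w'=f_{s'}$, where $L'$ is an average of linearizations of $\theta[\,\cdot\,]$. It is therefore bounded by $\sup|f_{s'}|/s$. By elliptic estimates, $s\mapsto f_s$ is $C^1$ with values in $C^\infty_{loc}$, and $w=\pa_sf_s$ is the unique bounded solution of $(L-s)w=f$. We set
\[
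R=s^{-1/3},\qquad v=\pa_su_s=f+sw=Lw.
\]

\subsection{Capillary blowdown limit}
We first construct a barrier that crosses a tube of height $R$.

\begin{lem}\label{lem:barrier}
On a tube over $[t_0,t_0+R]$ there is a $C^2$ function $\Phi(t)$ with values in $[0,1]$, equal to $0$ near $t_0$ and to $1$ near $t_0+R$, such that $L\Phi\le Cs$. The same holds with the two ends exchanged.
\end{lem}

\begin{proof}
We find $\Phi_0$ that is nondecreasing, vanishes near $t_0$, and satisfies $L\Phi_0\le Cs$ and $\Phi_0(t_0+R)\ge c$. Then $\Phi=\chi(3\Phi_0/c)$ works, where $\chi$ is smooth, concave and nondecreasing, with $\chi(0)=0$ and $\chi=1$ on $[2,\infty)$.

Put $I'=[t_0+1,t_0+R]$. Let $\zeta$ be a standard cutoff that vanishes near $t_0$ and equals $1$ on $I'$. If $\int_{I'}s/a\ge1$, take $\Phi_0'=s\zeta/a$. Then $L\Phi_0\le Cs$ by \eqref{eq:tube}, because $E$ and $a'/a$ are bounded.

Otherwise \eqref{eq:omega} and \eqref{eq:sbeta} give $\int_{t_0}^{t_0+R}\omega\le C$. Solve
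\[
F'+\omega F=s\zeta a,\qquad F(t_0)=0,
\]
and take $\Phi_0'=F/a^2$. Again $L\Phi_0\le Cs$ by \eqref{eq:tube}. On $I'$ we have $F\ge csm$, where $m(t)=\int_{t_0+1}^ta\le C$. By H\"older's inequality,
\[
(R-1)^3\le\Big(\int_{I'}\frac m{a^2}\Big)\Big(\int_{I'}\frac a{\sqrt m}\Big)^2=4m(t_0+R)\int_{I'}\frac m{a^2}.
\]
Hence $\Phi_0(t_0+R)\ge csR^3=c$. The last assertion follows by reversing $t$, which changes only the sign of $E$ in \eqref{eq:tube}.
\end{proof}

\begin{prop}\label{prop:v}
We have $|v|\le CR$ on $M$.
\end{prop}

\begin{proof}
Call $j\in\mathbb Z$ good if $I_j=[jR,(j+1)R]$ is disjoint from $f(M\setminus\cO)$. Since $f(M\setminus\cO)\subset f(\cQ)\cup[-1,1]$, Lemma \ref{lem:blocks} shows that all but a bounded number of integers are good.

For good $j$, the set $f^{-1}(I_j)$ is a finite, possibly empty, union of tubes over $I_j$. Let $\Phi_j$ be the function of Lemma \ref{lem:barrier} on each of these tubes. Extend it by $0$ where $f<jR$ and by $1$ where $f>(j+1)R$. The sum
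\[
\Psi=R\sum_{\text{good }j\ge0}\Phi_j+R\sum_{\text{good }j<0}(\Phi_j-1)
\]
has finitely many nonzero terms. It satisfies $|\Psi-f|\le CR$. Near each point at most one term is nonconstant, so $L\Psi\le CsR$. For a large constant $C'$,
\[
(s-L)(\Psi+C'R+sw)=s(\Psi-f)+C'sR-L\Psi\ge0 .
\]
The maximum principle gives $sw\ge-\Psi-C'R$, that is, $v\ge-CR$. The reversed barriers give a function $\Psi'$ with $|\Psi'+f|\le CR$ and $L\Psi'\le CsR$. The same argument for $\Psi'+C'R-sw$ gives $v\le CR$.
\end{proof}

\subsection{A flux estimate}
The quantity $P=\beta^2|\bD w|$ measures the flux of $w$. We show that a large flux would force $w$ to increase from block to block indefinitely.

\begin{prop}\label{prop:flux}
We have $|\bD w|\le C(R\beta^{-2}+R^2)$ on $M$, and $|w|\le CR^2$ on $\{r\ge r_0\}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:v}, $|\bL w|\le CR/\beta$. Apply Lemma \ref{lem:harnack} at single points to $sw=v-f$. With \eqref{eq:sbeta} this gives the rough bound
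\begin{equation}\label{eq:rough}
|\bD w|\le CR/s\qquad\text{on }M_0.
\end{equation}

\emph{Step 1: the ends.} Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $C_1$, the function $B=C_1R^2-\chi(\sqrt s\,r)r^{4/3}$ is positive and satisfies $(s-L)B\ge r^{-2/3}$ on $\{r\ge r_0\}$. For $r\le s^{-1/2}$ this follows from \eqref{eq:ends}. For $r\ge s^{-1/2}$ it holds because $sB\ge(C_1-3)s^{1/3}$ and $|LB|+r^{-2/3}\le Cs^{1/3}$. Since $|(s-L)w|=|f|\le Cr^{-2/3}$, the maximum principle gives, on each end separately,
\begin{equation}\label{eq:endw}
\pm w\le(r_0/r)^{1/2}\max_{\{r=r_0\}}(\pm w)_++C_2R^2 .
\end{equation}

In the next two steps $\ell\ge C_0R$, where $C_0$ is a sufficiently large constant.

\emph{Step 2: leaving a block.} Let $Q$ be a block or a single point of $M_0\setminus\cQ$, and suppose $\max_QP\ge\ell$. Put $\Gamma=\max_Q|\bD w|$. We claim that there is $y\in Q^+$ with
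\begin{equation}\label{eq:leave}
w(y)\ge\max_Qw+c\Gamma,\qquad P(y)\ge c\ell,
\end{equation}
and that $y\in M_0$ if $w(y)>2C_2R^2$.

The values of $\beta$ on $Q^+$ are comparable. So the term $|\bL w|$ in Lemma \ref{lem:harnack} can be absorbed, and $\max_{Q^+}w\ge\max_Qw+2c\Gamma$. Join $Q$ to a maximum point of $w$ on $Q^+$ by a path of length at most $1$. After the last point at which $w=\max_Qw+c\Gamma$, the path contains a point $y$ with $|\bD w(y)|\ge c\Gamma$. This proves \eqref{eq:leave}.

If $y\notin M_0$, then $r(y)>4r_0$ in some end, and $Q$ is the block containing the shell $\{r_0\le r\le4r_0\}$ of that end. Then \eqref{eq:endw} gives $w(y)\le\frac12w(y)_++C_2R^2$, so $w(y)\le2C_2R^2$.

\emph{Step 3: crossing a tube.} Let $y\in M_0\setminus\cQ$ with $P(y)\ge\ell$. We claim that there is $y'\in\cQ$ with $w(y')\ge w(y)$ and $P(y')\ge c\ell$.

The component of $\cO$ containing $y$ is a tube over some $(t_-,t_+)$. Since $y\notin\cQ$ and $|\pa_t|_{\bar g}\le2$, the height $t_*=f(y)$ has distance greater than $1$ from $t_\pm$. Put $W(t)=\max_{S_t}w$. This function is locally semiconvex. Let $F=a^2W'$, where $W'$ is the right derivative. Then $F$ is right continuous and locally of bounded variation, and the singular part of $dF$ is nonnegative.

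At almost every $t$, the function $W$ has a second order Taylor expansion. Let $\Phi$ be the Taylor polynomial plus a small positive quadratic term. Then $w-\Phi$ has a local maximum at a point of $S_t$, and there $L\Phi\ge Lw\ge-CR$. By \eqref{eq:tube} we obtain
\begin{equation}\label{eq:dF}
dF\ge-(\omega|F|+CRa)\,dt .
\end{equation}

Lemma \ref{lem:harnack} with $Q=S_{t_*}$ gives $t'$ with $|t'-t_*|\le1$ and $W(t')\ge W(t_*)+c\ell/a(t_*)^2$. Reversing $t$ if necessary, assume $t'>t_*$. Then there is $t_0\in(t_*,t')$ with $W(t_0)\ge W(t_*)$ and $F(t_0)\ge c\ell$.

Let $[t_0,t_1)$ be the maximal interval on which $F>R$. There \eqref{eq:rough} gives $R<Ca^2R/s$, so $s/a\le Ca$. By \eqref{eq:omega} and \eqref{eq:a}, $\int_{t_0}^{t_1}\omega\le C$. Integrating \eqref{eq:dF}, we find
\[
F\ge e^{-C}F(t_0)-CR\ge c'\ell\ge2R\qquad\text{on }[t_0,t_1).
\]
Since $F$ is right continuous and can only jump upward, $t_1=t_+$. Choose $t>t_0$ within distance $1$ of $t_+$ at which $W$ is differentiable, and let $y'$ be a maximum point of $w$ on $S_t$. Then $y'\in\cQ$, $w(y')\ge W(t_*)\ge w(y)$, and $a^2\pa_tw(y')=F(t)\ge c'\ell$. This proves the claim.

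\emph{Step 4: conclusion.} Suppose that $|\bD w|\ge A(R\beta^{-2}+R^2)$ at some $x\in M_0$. The estimates used above also hold for $-w$, so we may assume $w(x)\ge0$. Let $Q_0$ be the block containing $x$, or $\{x\}$ if there is none. If $A$ is large, Step 2 gives $y\in M_0$ with $w(y)\ge cAR^2$ and $P(y)\ge cAR$. Using Step 3 if $y\notin\cQ$, we reach a block $Q_1$. Repeating this, we obtain blocks $Q_i$ with
\[
\max_{Q_i}w>\max_{Q_{i-1}}w,\qquad\max_{Q_i}w\ge cAR^2,\qquad\max_{Q_i}P\ge c^iAR .
\]
If $A$ exceeds a constant independent of $s$, this can be done for $i=1,\dots,N+1$. These blocks are distinct, contrary to Lemma \ref{lem:blocks}. Hence the gradient bound holds on $M_0$.

In particular, $w$ oscillates by at most $CR^2$ on each shell $\{r_0\le r\le4r_0\}$. Evaluating \eqref{eq:endw} at $r=4r_0$ gives $|w|\le CR^2$ on $\{r=r_0\}$, and then on $\{r\ge r_0\}$. Since $|Lw|\le CR$, interior estimates give the gradient bound outside $M_0$.
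\end{proof}

\subsection{Convergence of the Gauss maps}
\begin{proof}[Proof of Theorem \ref{thm:conv}]
Integrating Proposition \ref{prop:v} in $s$ gives $u$ and the first estimate. For the second, it suffices to prove that for every $x\in M$ and small $s$,
\begin{equation}\label{eq:cauchy}
|\nu_\si(x)-\nu_s(x)|\le Cs^{1/3}\qquad\text{for all }\si\in(0,s].
\end{equation}
The limits are then Lipschitz because $u_s$ and $\nu_s$ are uniformly so.

Differentiation gives $\pa_s\nu=\beta(\D w-\langle\D w,\nu\rangle\nu)$, so $|\pa_s\nu|=\beta|\bD w|$. By Proposition \ref{prop:flux},
\begin{equation}\label{eq:dnu}
|\pa_\si\nu_\si(x)|\le C\si^{-2/3}\qquad\text{whenever }\beta_\si(x)\ge\si^{1/3}.
\end{equation}
If $\beta_\si(x)\ge\si^{1/3}$ for all $\si\in(0,s]$, then \eqref{eq:cauchy} follows by integration.

Suppose not. By \eqref{eq:dnu}, the function $\si\mapsto\max\{\beta_\si(x),\si^{1/3}\}$ oscillates by at most $Cs^{1/3}$ on $(0,s]$. Hence $\beta_\si(x)\le Cs^{1/3}$ for \emph{all} $\si\in(0,s]$. The slice $S^\si$ of $f_\si$ through $x$ is then steep, and it depends continuously on $\si$. By \eqref{eq:split}, its expansion is within $Cs^{1/3}$ of a constant in $C^1$.

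By compactness and Lemma \ref{lem:stable}, there are finitely many stable CES $\Si_i\in\cS_0$ with the following property. Every steep slice on which $\beta$ is small enough has the form $\Si_i[\varphi]$ with $\|\varphi\|_{2,\alpha}<\vare_i/2$, where $\vare_i$ is given by Lemma \ref{lem:fol}. Write $S^s=\Si_i[\varphi^s]$ in this way. All the $S^\si$ pass through $x$. So, as long as $S^\si=\Si_i[\varphi^\si]$ with $\|\varphi^\si\|_{2,\alpha}<\vare_i$, Lemma \ref{lem:fol}(2) gives
\[
\|\varphi^\si-\varphi^s\|_{2,\alpha}\le Cs^{1/3}<\vare_i/4.
\]
By continuity this holds for all $\si\in(0,s]$. Finally, $\nu_\si(x)$ differs from the normal of $S^\si$ at $x$ by at most $2\beta_\si(x)$. This proves \eqref{eq:cauchy}.
\end{proof}

\section{Structure of blowup regions}

\subsection{Annular maximal domains}
By a \emph{foliation by CES} we mean a smooth embedding $\Psi:[\tau_1,\tau_2]\times\Si\to M$ whose sheets $\Psi(\{\tau\}\times\Si)$ are CES for the normal $\mathbf n=\D\tau/|\D\tau|$. As before, $\vt(\tau)$ denotes their expansion. The next two lemmas will be used to count maximal domains.

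\begin{lem}\label{lem:gap}
Let $\Psi$ be a foliation by CES. Suppose that $\theta[f]=\Theta$ on $\{\tau_1<\tau<\tau_2\}$ for a constant $\Theta$, and that $f\to-\infty$ as $\tau\to\tau_1$. Then $\vt\not\equiv\Theta$.
\end{lem}

\begin{proof}
Suppose $\vt\equiv\Theta$. Put $\bar f=-\vare^{-1}e^{-A\tau}$ and $p=A^{-2}e^{2A\tau}|\D\tau|^{-2}$. The horizontal part of the normal of the graph of $\bar f$ is $(1+\vare^2p)^{-1/2}\mathbf n$. Thus
\[
\theta[\bar f]=\Theta-\tfrac12\vare^2p\,\big(\pa_{\mathbf n}\log p+\Div\mathbf n+2k(\mathbf n,\mathbf n)\big)+O(\vare^4).
\]
Fix $A$ so large that the bracket is positive. Then $\theta[\bar f]<\Theta$ for small $\vare$.

Fix $\tau_*\in(\tau_1,\tau_2)$. The function $f-\bar f$ attains its maximum on $\{\tau_1<\tau\le\tau_*\}$. Since $e^{-A\tau}$ is strictly decreasing, the maximum point is interior when $\vare$ is small. At that point $\Theta=\theta[f]\le\theta[\bar f]<\Theta$, a contradiction.
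\end{proof}

Call a stable CES \emph{degenerate} if its foliation from Lemma \ref{lem:fol} has $\vt'(0)=\vt''(0)=0$. This does not depend on how the sheets are parametrized. Let $\cY$ be the Fr\'echet space of smooth functions on $M$ which, together with all their coordinate derivatives, decay faster than any power of $r$.

\begin{lem}\label{lem:generic}
For $\chi$ in a residual subset of $\cY$, the data set $(M,g,k+\chi g)$ contains no degenerate stable CES.
\end{lem}

\begin{proof}
Let $\mathcal C_j(\chi)$ be the set of stable CES for $k+\chi g$ that lie in the closed ball of radius $j$ about a fixed point and whose normal injectivity radius is at least $1/j$. If $\chi_m\to\chi$, then by elliptic regularity any sequence $\Si^m\in\mathcal C_j(\chi_m)$ has a subsequence converging smoothly to a member of $\mathcal C_j(\chi)$. The proof of Lemma \ref{lem:fol} works with $\chi$ as a parameter, and $\vt$ depends continuously on $\chi$ in $C^2$. Hence the set $\cY_j$ of those $\chi$ for which $\mathcal C_j(\chi)$ has no degenerate member is open. It remains to show that $\cY_j$ is dense.

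Given $\chi$, compactness provides finitely many foliations $\Psi_i^{\chi'}$ over compact intervals, depending continuously on $\chi'$ near $\chi$, whose sheets include all members of $\mathcal C_j(\chi')$. Let $\psi$ be a compactly supported function equal to $\tau$ on the image of $\Psi_i^{\chi'}$. Adding $b\psi$ to $\chi'$, for a small number $b$, lowers the expansion of every hypersurface by $(n-1)b\psi$. So it leaves this foliation unchanged and replaces $\vt_i(\tau)$ by $\vt_i(\tau)-(n-1)b\tau$. By Sard's theorem, for almost every $b$ this function has only nondegenerate critical points. That property persists under small perturbations. Treating the indices $i$ one after another, we find elements of $\cY_j$ arbitrarily close to $\chi$.
\end{proof}

\subsection{Structure theorem}
With $u$ and $\nu_0=\eta_0-\beta_0e$ from Theorem \ref{thm:conv}, define
\[
\La=\{\beta_0=0\}=\{|\eta_0|=1\}.
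\]
This compact set depends only on $(M,g,k)$.

\begin{thm}[Structure theorem]\label{thm:structure}
Let $(M,g,k)$ be asymptotically flat, with $3\le n\le7$.
\begin{enumerate}
\item The set $\La$ is a disjoint union of stable CES, called \emph{leaves}. On each leaf the unit normal is $\eta_0$ and the expansion is $u$. There are finitely many foliations by CES $\Psi_i:[-1,1]\times\Si_i\to M$, whose interiors cover $\La$, and compact sets $K_i\subset[-1,1]$, such that the leaves meeting the image of $\Psi_i$ are exactly its sheets with $\tau\in K_i$.

\item Each component $U$ of $M\setminus\La$ is bounded by finitely many leaves, and $u$ is constant on $U$. It is the maximal domain of a solution $f_U$ of $\theta[f_U]=u(U)$. All but finitely many components have the form $\Psi_i((\tau_1,\tau_2)\times\Si_i)$.

\item The following limits hold as $s\to0$, without passing to a subsequence. If $x\in U$, then $f_s-f_s(x)\to f_U-f_U(x)$ in $C^\infty_{loc}(U)$. If $U$ is unbounded, $f_s$ itself converges on $U$. If $x$ lies on a leaf $\Si$, then for every $T>0$ the component through $(x,0)$ of $\mathrm{Graph}(f_s-f_s(x))\cap\{|t|<T\}$ converges smoothly to $\Si\times(-T,T)$.

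\item If $\Om$ is a component of a blowup region $\Om_\pm$ of any sequence $s_j\to0$, then $\overline\Om$ is a union of leaves and of components of $M\setminus\La$.

\item Suppose that one of the following holds:
\begin{enumerate}
\item each compact set contains only finitely many marginally stable CES;
\item $g$ and $k$ are real analytic;
\item no leaf is degenerate, which is generic by Lemma \ref{lem:generic}.
\end{enumerate}
Then $M\setminus\La$ and $\La$ have finitely many components, and each component of $\La$ is a single leaf or the image of a foliation by leaves. In particular, each $\overline\Om$ is partitioned into finitely many maximal domains, foliations by CES and single CES.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $x\in\La$. For small $s$ the slice of $f_s$ through $x$ is steep. Any subsequential limit of these slices belongs to $\cS_0$, so it is a stable CES. By Theorem \ref{thm:conv} and \eqref{eq:split}, it has unit normal $\eta_0$ and expansion $u$. In particular it lies in $\La$.

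Two closed connected hypersurfaces with unit normal $\eta_0$ that share a point must coincide. Indeed, near that point both are graphs of solutions of one system $D\varphi=\mathcal G(y,\varphi)$ with $\mathcal G$ Lipschitz, and uniqueness for ordinary differential equations applies along rays. Hence the limit is unique; call it $\Si_x$. The slices through $x$ converge to $\Si_x$ as $s\to0$, and the $\Si_x$ partition $\La$. The same uniqueness and the compactness of $\cS_0$ show that $x\mapsto\Si_x$ is continuous in $C^\infty$.

Take the foliation of Lemma \ref{lem:fol} around a leaf $\Si$. By continuity and Lemma \ref{lem:fol}(1), every leaf that passes close enough to $\Si$ is one of its sheets. Restrict the foliation to a small closed interval and reparametrize. Finitely many such foliations cover $\La$ with their interiors.

(2) On $U$, the gradients $\D f_s=\eta_s/\beta_s$ converge locally uniformly to $\eta_0/\beta_0$. So $\D u_s\to0$, and $u$ is constant on $U$. By elliptic estimates, $f_s-f_s(x)$ converges in $C^\infty_{loc}(U)$ to a solution $f_U$ of $\theta[f_U]=u(U)$.

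Call a component of $[-1,1]\setminus K_i$ a \emph{gap} if both of its endpoints lie in $K_i$. For each $i$, at most two components are not gaps. Unless $\La$ is empty, $U$ contains $\Psi_i(I\times\Si_i)$ for some $i$ and some component $I$ of $[-1,1]\setminus K_i$. If $I$ is a gap, this set is all of $U$. Hence only finitely many $U$ do not come from gaps. In either case, $\pa U$ consists of finitely many leaves, which correspond to endpoints of such intervals.

Let $d$ be the signed distance from a boundary leaf, increasing in the direction $\eta_0$. Since $\beta_0$ is Lipschitz, $\beta_0\le C|d|$. So near the leaf we have, in $U$,
\[
\langle\D f_U,\D d\rangle=\langle\eta_0,\D d\rangle/\beta_0\ge c/|d|.
\]
Thus $f_U\to-\infty$ as $d\downarrow0$, and $f_U\to+\infty$ as $d\uparrow0$.

(3) The first assertion was just proved. On the ends $|\pa_sf_s|\le Cs^{-2/3}$ by Proposition \ref{prop:flux}, which gives the second. For the third, \eqref{eq:dbeta} shows that for small $s$ the component in question is a tube on which $\beta\to0$ uniformly. Its middle slice converges to $\Si$.

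(4) By \cite[Proposition 4]{SY} and \cite[Section 2]{E2}, $\pa\Om$ has finitely many components. The cylinder over each of them is a component of the limit of the graphs $G_{s_j}$, or else a graphical component of that limit is asymptotic to it. In both cases the continuous field $\eta_0$ is a unit normal along it. So $\pa\Om$ is a union of leaves. Every other leaf, and every $U$, is connected and disjoint from $\pa\Om$.

(5) Let $(\tau_1,\tau_2)$ be a gap of $K_i$, and let $U$ be the corresponding component. Then $\vt_i(\tau_1)=\vt_i(\tau_2)=u(U)$, so the gap contains a critical point of $\vt_i$. By Lemma \ref{lem:gap}, $\vt_i$ is not constant on the gap.

In case (a), $\vt_i$ has finitely many critical points by Lemma \ref{lem:fol}. In case (b), $\vt_i$ is analytic, so it is constant or has finitely many critical points. In case (c), we may choose the foliations in (1) so short that each $\vt_i$ has at most one critical point. In all cases each $K_i$ has finitely many gaps, and so it is a finite union of points and closed intervals.

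Thus $\La$ and $M\setminus\La$ have finitely many components. A component of $\La$ that is not a single leaf is a compact manifold with boundary, smoothly fibered by its leaves over a compact connected $1$-manifold. Its boundary is nonempty because $M$ is connected and noncompact. Hence the base is an interval and the fibration is a product. The last assertion follows from (4), since $\pa\Om$ consists of finitely many leaves.
\end{proof}

\section{Trivial capillary blowdown limit and sharpness}

\subsection{Examples with trivial capillary blowdown limit}
Wherever $u=0$, Theorem \ref{thm:conv} gives $|f_s|\le Cs^{-1/3}$. We show that this slow blowup, whose possibility is raised in \cite[Section 6]{Z}, does occur.

\begin{thm}\label{thm:examples}
Let $3\le n\le7$. Each of the following occurs for some spherically symmetric data set on $\R^n$ that satisfies the dominant energy condition, is time-symmetric Schwarzschild outside a compact set, and has $u\equiv0$.
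\begin{enumerate}
\item For a prescribed nonempty compact set $K\subset\R$, the lamination $\La$ is homeomorphic to $K\times S^{n-1}$, and $\Om_+$ is the ball enclosed by the outermost leaf.
\item For all small $s$, $\sup_M|sf_s-u|\ge cs^{2/3}$ and $\sup_M|\nu_s-\nu_0|\ge cs^{1/3}$.
\item One maximal domain lies in $\Om_+$, in $\Om_-$ and in $\Om_0$ for three different sequences $s_j\to0$.
\end{enumerate}
\end{thm}

If $K$ is a Cantor set, the blowup region in (1) contains infinitely many maximal domains, and $\La$ has uncountably many components. So the partition need not be finite for smooth data.

\begin{proof}
In this proof $x\ge0$ is the radial coordinate, and $g=dx^2+\rho(x)^2g_{S^{n-1}}$. Let $\rho=x$ near $0$, let $\rho$ be concave on $[0,6]$, and let $\rho$ equal a small constant $\rho_0$ on $[1,6]$. For $x\ge6$ let
\[
2\rho\rho''=(n-2)\chi\,(1-\rho'^2),
\]
where $\chi(x)$ is a cutoff rising from $0$ to $1$ on $[6,7]$. Then
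\[
R_g=(n-1)\rho^{-2}\big[(n-2)(1-\rho'^2)-2\rho\rho''\big]\ge0,
\]
and $g$ is Schwarzschild for $x\ge7$. For $\si\in C_c^\infty((1,6))$ with $|\si|\le1$, put
\[
k=\frac{\si'}{n-1}\,\rho^2g_{S^{n-1}},\qquad X=\si\,\pa_x .
\]
On $[1,6]$ we have $\mu\ge\rho_0^{-2}$ and $J=-\si''dx$. So the dominant energy condition holds once $|\si''|\le\rho_0^{-2}$.

By uniqueness $f_s$ is radial, and we write $\eta_s=\si_s\pa_x$. Equation \eqref{eq:reg} becomes $\Div(\eta_s-X)=sf_s$, that is,
\begin{equation}\label{eq:radial}
\rho^{n-1}(\si_s-\si)(x)=s\int_0^xf_s\,\rho^{n-1}.
\end{equation}
Test the equation with $\mathrm{sgn}(f_s)(|f_s|-\vare)_+$ and let $\vare\to0$. This gives
\[
s\int_Mf_s^2\le\int_{\operatorname{supp}X}|\D f_s|(1-|\eta_s|)\le\mathrm{vol}(\operatorname{supp}X).
\]
Hence $u\equiv0$. Theorem \ref{thm:conv} and \eqref{eq:radial} now give
\begin{equation}\label{eq:radialbounds}
|f_s|\le Cs^{-1/3},\qquad|\si_s-\si|\le Cs^{2/3}\ \text{ on }[1,6],\qquad\eta_0=X.
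\end{equation}
In particular $\La=\{|\si|=1\}$.

(1) After an affine change we may assume $K\subset(1,6)$. Choose $\si$ with values in $[-1,0]$ and $\{\si=-1\}=K$. Put $x_*=\max K$. By Theorem \ref{thm:structure}(3), $f_s$ converges on $\{x>x_*\}$. We have $f_s'=\si_s(1-\si_s^2)^{-1/2}\le1$ for small $s$, and $1-\si^2\le C(x-x_*)^2$. Fatou's lemma gives $f_s(x)-f_s(6)\to+\infty$ for every $x<x_*$.

(2) Let $|\si|=1$ on an interval $I$. By \eqref{eq:radialbounds}, $\beta_s^2=1-\si_s^2\le Cs^{2/3}$ on $I$. So
\begin{equation}\label{eq:slope}
\si f_s'\ge cs^{-1/3}\qquad\text{on }I,
\end{equation}
and therefore $\sup|sf_s|\ge cs^{2/3}$. On the other hand, \eqref{eq:radialbounds} and the mean value theorem give a point of $I$ where $|f_s'|\le Cs^{-1/3}$. There $\beta_s\ge cs^{1/3}$, while $\beta_0=0$.

(3) Choose $\si_*$ as above with $\si_*\ge0$ on $[1,4]$, $\{\si_*=1\}=\{2,3\}$ and $\{\si_*=-1\}=\{5\}$. Require also that $1-\si_*$ vanishes to infinite order at $2$ and $3$. Fix $\rho_0$ with $|\si_*''|<\rho_0^{-2}$. Let $\cX$ be the set of smooth functions that equal $\si_*$ outside $(\frac32,2)\cup(3,\frac72)$ and take values in $[0,1]$ on that set. It is a complete metric space in the $C^\infty$ topology. Define
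\begin{align*}
\cX_+&=\big\{\si\in\cX:\{\si=1\}=[2-\vare,2]\cup\{3\}\text{ for some }\vare>0\big\},\\
\cX_-&=\big\{\si\in\cX:\{\si=1\}=\{2\}\cup[3,3+\vare]\text{ for some }\vare>0\big\}.
\end{align*}
Both are dense in $\cX$. To see this, first take a convex combination with $\si_*$, so that $\{\si=1\}=\{2,3\}$. Then cut off $1-\si$ just to the left of $2$, or just to the right of $3$. This is a $C^\infty$-small change because $1-\si$ vanishes there to infinite order.

We claim that $f_s(\frac52)\to\pm\infty$ for $\si\in\cX_\pm$. The functions $F_s=s^{1/3}f_s$ are bounded, and $F_s'\ge-Cs^{1/3}$ on each compact subset of $[0,5)$. By Helly's theorem, every sequence $s_j\to0$ has a subsequence along which they converge pointwise on $[0,5)$ to a nondecreasing function $F$. This limit is locally constant where $|\si|<1$. By \eqref{eq:slope} it is strictly increasing on intervals where $\si=1$.

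Put $m(x)=\int_0^xF\rho^{n-1}$. Since $|\si_s|<1$, \eqref{eq:radial} shows that $m\le0$ on $\{\si=1\}$ and that $m(5)\ge0$. Moreover, if $p\in\{2,3\}$ and $m(p)<0$, then $F$ is continuous at $p$. Indeed, \eqref{eq:radial} then gives $1-\si_s\ge cs^{2/3}$ near $p$ along the subsequence, so $|F_s'|\le C$ there.

Let $\si\in\cX_+$ and suppose $F(\frac52)\le0$. Then $F\le0$ on $[0,3)$ and $F<0$ on $[0,2-\vare]$, so $m(3)<0$. Thus $F$ is continuous at $3$, and $F\le0$ on $(3,5)$. This gives $m(5)<0$, a contradiction.

Let $\si\in\cX_-$ and suppose $F(\frac52)\ge0$. Then $m(2)<m(3+\vare)\le0$. Thus $F$ is continuous at $2$, and $F\ge0$ on $[0,2]$. This gives $m(2)\ge0$, again a contradiction. The claim follows.

For fixed $s$, the maximum principle shows that $f_s$ depends continuously on $\si$. So for each $j$ and each sign, the set
\[
\{\si\in\cX:\ \pm f_s(\tfrac52)>j\text{ for some }s<1/j\}
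\]
is open and dense. By Baire's theorem, some $\si$ with $|\si''|<\rho_0^{-2}$ lies in all these sets. For this $\si$, the continuous function $s\mapsto f_s(\frac52)$ tends to $+\infty$, to $-\infty$ and to $0$ along three sequences $s_j\to0$. By Theorem \ref{thm:structure}(3), the maximal domain $\{2<x<3\}$ has the required property.
\end{proof}

\subsection{Dimensions eight and higher}
The next example uses the function $|y|^4-|z|^4$, with which De Philippis and Paolini \cite{DP} proved the minimality of the Simons cone. We impose no energy condition here.

\begin{thm}\label{thm:eight}
For every $n\ge8$ there is an asymptotically flat initial data set such that $\nu_{s_j}$ does not converge uniformly for any sequence $s_j\to0$.
\end{thm}

\begin{proof}
Give $S^4$ an $O(4)$-invariant metric that is flat near both poles. Let $p:S^4\to[0,1]$ be an invariant function with no critical points other than the poles. In Euclidean coordinates, let $p=|y|^4$ near one pole and $p=1-|y|^4$ near the other. On the product of $S^4\times S^4$ with a flat torus $T^{n-8}$, put $V=p(y)-p(z)$, and let $\iota$ be the exchange of $y$ and $z$.

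Remove a point of $\{V=1\}$ and its image under $\iota$. A radial conformal change inside $\{|V|>\frac34\}$ turns the punctures into Euclidean ends. We obtain $(M,g)$, on which $O(4)\times O(4)$ and $\iota$ act isometrically. Put $k=-A\chi(V)g$, where $A$ is a large constant and $\chi$ is smooth and odd, with $\chi(V)=V$ for $|V|\le\frac23$ and $\chi(V)=0$ for $|V|\ge\frac34$. Every function $f$ satisfies
\begin{equation}\label{eq:force}
\theta[f]\ge\rH(f)+AV\qquad\text{on }\{0\le V\le\tfrac23\}.
\end{equation}

By uniqueness, $f_s$ is invariant under $O(4)\times O(4)$ and odd under $\iota$. Hence $f_s=0$ on $\{V=0\}$. Let $Y\subset\{V=0\}$ be the set where $y$ and $z$ are the same pole. The symmetries give $\D f_s=0$ on $Y$. So $\beta_s=1$ on $Y$.

We next show that $\rH(\lambda V)\ge-CV$ on $\{0\le V\le\frac12\}$, uniformly in $\lambda\ge1$. Near $Y$ we have $V=|y|^4-|z|^4$, up to exchanging $y$ and $z$. There $\rH(\lambda V)$ is a positive multiple of
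\[
24(|y|^2-|z|^2)+192\lambda^2(|y|^2-|z|^2)^3(|y|^2+|z|^2),
\]
which is nonnegative where $V\ge0$. Away from $Y$ we have $\D V\ne0$, so $\rH(\lambda V)$ is bounded in $C^1$ uniformly in $\lambda$. It vanishes on $\{V=0\}$ by symmetry, and the inequality follows. By \eqref{eq:force}, for large $A$ the function $V/s$ is a subsolution of \eqref{eq:reg} on $\{0\le V\le\frac12\}$.

Fix $\vare>0$ such that, for each $x\in\{V=\frac12\}$, the closed geodesic ball $\overline B_\vare(x)$ is embedded and lies in $\{\frac14<V<\frac23\}$. The function $b=(\vare^2-\mathrm{dist}(x,\cdot)^2)^{1/2}$ satisfies $\rH(b)\ge-C$ and has infinite slope at the boundary. So $f_s-b$ attains its minimum over the ball at an interior point $x'$. Since $b(x)\ge b(x')$, for large $A$ we get
\[
sf_s(x)\ge sf_s(x')=\theta[f_s](x')\ge\theta[b](x')\ge-C+A/4\ge1 .
\]
The comparison principle now gives $f_s\ge V/s$ on $\{0\le V\le\frac12\}$. Thus $|\D f_s|\ge|\D V|/s$ on $\{V=0\}$, and $\beta_s\to0$ on $\{V=0\}\setminus Y$. The set $Y$, on which $\beta_s=1$, lies in the closure of this set. So no sequence $\beta_{s_j}$ has a continuous limit.
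\end{proof}

\end{document}
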